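# Waiting in Line: Buffer Minimization on Paths and Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online scheduling of machines that may not run at the same time as their neighbors, with the aim of keeping the largest buffer small. On a path of $n$ machines, the best competitive ratio was known to lie between $12/5$ and roughly $n/2$. We show that it is unbounded, but only polylogarithmic. Every online algorithm, even a randomized one, has ratio $\Omega(\log n)$ on the path. A deterministic algorithm, using no extra speed, has ratio $O(\log^3 n)$ on every tree and every even ring.

## 1. Statement of the Problem

### 1.1 The Problem

How much buffer space does it cost not to know the future? Place a machine at each of the $n$ vertices of a graph $G$. An edge is a conflict: its two machines cannot run simultaneously. From time to time a *task* arrives and adds some non-negative load to each machine. A running machine removes its load at rate 1, and the rest waits in its buffer.

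**Definition 1.** An *input* is a finite list of tasks with their arrival times. At each moment, a *schedule* runs an independent set of machines, or shares its time among several such sets. The *cost* of a schedule is the largest load that any one machine ever holds, and $\mathrm{OPT}$ is the least cost of any schedule. An online algorithm is *$\rho$-competitive* if, for some constant $b$, its expected cost is at most $\rho\cdot\mathrm{OPT}+b$ on every input.

This problem is due to Chrobak, Csirik, Imreh, Noga, Sgall and Woeginger [3]. Its difficulty is already visible on a path with four machines $a,b,c,d$. Suppose that $a$ and $d$ are empty. Since $b$ and $c$ cannot both run, one of the edges $ab$ and $cd$ must sit idle. If we sacrifice the wrong one, later tasks can keep that edge fully loaded forever, and we never recover the lost time.

The question is how these permanent mistakes add up. Chrobak et al. gave an algorithm for trees whose ratio is linear in the diameter. Höhne and van Stee [6] proved a lower bound of $12/5$ for paths. To our knowledge, these are the best bounds available for long paths.

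**Question.** Is the competitive ratio on paths, or on trees, bounded by a constant? If not, must it grow like a power of $n$?

### 1.2 What's in this Paper

The answer to both parts is no.

**Theorem 1.** *If $G$ contains an induced path on $2^{h+1}$ machines, then no online algorithm, deterministic or randomized, is $\rho$-competitive for any $\rho<h/8$.*

**Theorem 2.** *There is a deterministic online algorithm whose cost is $O(\log^3 n)\cdot\mathrm{OPT}$ on every tree with $n\ge2$ machines, and on every ring with an even number $n$ of machines.*

The algorithm is not told $\mathrm{OPT}$ and does not need time sharing. We do not determine the exact power of the logarithm, which lies between 1 and 3.

Our potential argument shares its outline with one in Bradley's thesis on ring networks [2, Sections 3.4 and 6.2]. His Lyapunov function is a maximum, over nodes, of a congestion computed with slightly inflated packet lifetimes. The inflation opens a gap between a maximizing node and its neighbor. His "trick lemma" uses that gap to show that the maximizing node has a non-empty queue, and so is being served.

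We take the maximum over certain sets of edges instead, and inflate an allowance granted to each set. Our maximizer depends on the optimal schedule, which an online algorithm cannot see. However, comparing the maximizer with two neighboring sets forces it to contain a structure that the algorithm *can* see. That structure tells us where idling is safe.

Section 2 proves the lower bound. Section 3 builds the Lyapunov function for a single path. Section 4 turns it into a schedule on any tree, and Section 5 treats rings.

### 1.3 Notation

- $A_v(t)$ is the total load that arrives at machine $v$ during $[0,t]$.
- $Y_v(t)$ is the work done by $v$ up to time $t$, and $x_v(t)=A_v(t)-Y_v(t)\ge0$ is its load.
- The *idle time* of an edge $uv$ is $t-Y_u(t)-Y_v(t)$. It never decreases.
- Stars refer to an offline schedule, as in $Y^*$ and $x^*$.
- $\log$ is to base 2.

An optimal schedule exists: between consecutive arrivals we may replace the rates by their averages, so $\mathrm{OPT}$ is the value of a linear program.

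### 1.4 A Little History

- Chrobak et al. [3] showed that every graph has a finite competitive ratio, and that the ratio for the complete graph is the harmonic number $H_n$. Their bound for a tree of diameter $D$ is $D/2+1$.

- Höhne and van Stee [6] studied paths. Besides the bound of $12/5$, they found the exact ratio $9/4$ for four machines. They also obtained a ratio of $O(1/\epsilon)$ when the online machines run at speed $1+\epsilon$. Extra speed allows mistakes to be repaired, which is impossible in our setting.

- The model is an adversarial version of a switched network. For random arrivals below capacity, Shah, Walton and Zhong [9] bound mean queue sizes, and Liang, Tang and Xu [8] bound queue peaks. Our inputs may use the full capacity forever. Boyar et al. [1] study a different online problem on the line, in which packets move between routers and the objective is flow time.

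- Several of our tools are borrowed. Harmonic allowances and adversaries that discard part of an active set are familiar from cup games, as in Dietz and Sleator [4], and from the analysis of complete graphs in [3]. Penalized maxima serve as potentials in clock synchronization [7]. Comparing maximizers through unions and intersections is a standard lattice argument [11]. We also use heavy paths [10] and weighted search trees [5]. The last of these is the only result we quote without proof.

## 2. Lower Bounds

The adversary will make the offline schedule idle on one of two interleaved families of edges. The two choices look identical until the online algorithm has committed its own idle time.

**Proof of Theorem 1.** Let $N=2^h$, and label the induced path
$$\ell_1,\ r_1,\ \ell_2,\ r_2,\ \dots,\ \ell_N,\ r_N .$$
No other machine receives load. Call $\ell_jr_j$ *edge $j$*, and call the edges $r_j\ell_{j+1}$ *links*. For $1\le i\le N$, let
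$$S_i=\{r_j:j<i\}\cup\{\ell_j:j>i\}.$$
This set is independent and contains neither $\ell_1$ nor $r_N$. It contains one end of every link, and one end of edge $j$ for every $j\ne i$.

*The input.* At time 0, every machine on the path except $\ell_1$ and $r_N$ receives load 2. Then come $T$ *runs*, each consisting of $h$ *rounds*. All $N$ indices are active at the start of a run.

Suppose a round starts with active indices $a_1<\dots<a_M$. It lasts for $M/2$ unit steps. A fair coin chooses either the indices in odd positions or those in even positions.

- In step $u$, the offline schedule runs $S_a$, where $a$ is the chosen one of $a_{2u-1},a_{2u}$.
- At the end of step $u$, each machine in $S_{a_{2u-1}}\cap S_{a_{2u}}$ receives one unit.
- At the end of the round, each machine receives whatever further load brings its offline load back to its initial value. Only the chosen indices remain active.

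A machine belongs to the symmetric difference of $S_{a_{2u-1}}$ and $S_{a_{2u}}$ for at most one $u$. So every offline load stays in $[0,2]$, and $\mathrm{OPT}\le2$. Nothing that arrives before the end of a round depends on that round's coin.

*The accounting.* Fix an online algorithm, condition on its random bits, and let $X$ be its cost. Let $U_j$ and $C_j$ be the online and offline idle times of edge $j$. Let $U'$ be the total online idle time of the links. The machines $\ell_1$ and $r_N$ never work, so
$$\sum_j U_j(t)=t+U'(t),\qquad \sum_jC_j(t)=t .$$

Consider one run. Let $D_j$ be the change in $U_j-C_j$ since the run began, and let $u'$ be the change in $U'$. Then
$$\sum_jD_j=u'\ge0. \tag{1}$$
Once $j$ is inactive, $C_j$ stays constant for the rest of the run, so $D_j$ cannot decrease. Let $\Sigma_k$ be the sum of $D_j$ over the inactive indices after $k$ rounds. Thus $\Sigma_0=0$.

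Now look at the end of round $k+1$, which began with $M=N/2^k$ active indices. Let $\Sigma'\ge\Sigma_k$ be the sum of $D_j$ over the indices that were already inactive. Let $b_{\rm odd}$ and $b_{\rm even}$ be the sums of $D_j$ over the two active classes, computed without subtracting this round's offline idle time. These three numbers do not depend on this round's coin. By (1),
$$\Sigma'+b_{\rm odd}+b_{\rm even}-M/2\ge0 .$$
The class that was not chosen has no offline idle time in this round, and becomes inactive. Averaging over the coin,
$$\mathbb E\,\Sigma_{k+1}=\mathbb E\Big[\Sigma'+\frac{b_{\rm odd}+b_{\rm even}}2\Big]\ \ge\ \frac{\mathbb E\,\Sigma_k}2+\frac M4 .$$
So $\mathbb E\,\Sigma_k/(N/2^k)$ grows by at least $1/2$ per round, and $\mathbb E\,\Sigma_h\ge h/2$.

At the end of the run, one index $j$ is active, and (1) gives $u'=\Sigma_h+D_j$. The offline loads are the same at the two ends of the run. Hence $D_j$ is the change in $x_{\ell_j}+x_{r_j}$, which is at least $-2X$. Therefore
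$$\mathbb E\,u'\ge h/2-2\,\mathbb EX .$$

The offline schedule never idles a link. So at the end of the last run, the online idle time of the link $r_j\ell_{j+1}$ is $x_{r_j}+x_{\ell_{j+1}}-4\le2X$. Adding over the runs,
$$2N\,\mathbb EX\ \ge\ T\,(h/2-2\,\mathbb EX),\qquad\text{that is,}\qquad \mathbb EX\ge\frac h4\cdot\frac T{T+N}.$$
Some outcome of the coins gives a fixed input with at least this expected cost. Take $T$ large, and scale all times and loads to make the additive constant $b$ negligible. Since $\mathrm{OPT}\le2$ before scaling, $\rho\ge h/8$. $\square$

## 3. Lyapunov Lemmas

In this section we assume that $\mathrm{OPT}\le1$. We fix an offline schedule with $0\le x^*_v\le1$, and we look at the system at integer times. Our goal is to decide online how much idle time each edge of a path should be given.

### 3.1 Lags

Take a path $v_0,v_1,\dots,v_{2m}$ in $G$, and group its edges into $m$ *cells*. Cell $i$ consists of a *$p$-edge* $v_{2i-2}v_{2i-1}$ and a *$q$-edge* $v_{2i-1}v_{2i}$.

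For each edge $e=uv$, the algorithm keeps a counter $Z_e$, initially zero. To *charge* $e$ is to increase $Z_e$ by one. Counters never decrease.

**Definition 2.** At time $t$, the *true lag* and *observed lag* of $e=uv$ are
$$Z_e-\big(t-Y^*_u(t)-Y^*_v(t)\big)\qquad\text{and}\qquad Z_e-\big(t-A_u(t)-A_v(t)\big),$$
respectively. For an interval $J$ of cells, let $P(J)$ and $Q(J)$ be the total true lags of its $p$-edges and its $q$-edges. Put
$$\Delta(J)=P(J)-Q(J),\qquad w(J)=\max\{P(J),Q(J)\}.$$
A hat on any quantity means that it is computed from observed lags.

The observed lag of $uv$ exceeds its true lag by $x_u^*+x_v^*$. In $\Delta(J)$ these errors telescope. We will use only three facts about the offline schedule:

- **(F1)** True lags do not increase with the passage of time. They are all zero before the first charge at time 0.
- **(F2)** The observed lag of an edge exceeds its true lag by an amount in $[0,2]$.
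- **(F3)** $|\hat\Delta(J)-\Delta(J)|\le1$ for every interval $J$ of cells.

### 3.2 The Potential

Fix a binary tree whose leaves are the cells, in order, and whose internal nodes each have two children. Its nodes are intervals of cells, which we call *blocks*. Write $I_0$ for the root, $|J|$ for the number of cells in $J$, and $d(J)$ for the depth of $J$. There are $n_J=2|J|-1$ blocks contained in $J$.

**Definition 3.** A *cut set* of a block $K$ is a set $\mathcal S$ of blocks contained in $K$, possibly empty, which contains the parent of each of its members other than $K$. Its *pieces* are the maximal blocks in $K$ that do not belong to $\mathcal S$. We write $\mathcal S_J$ for the set of members of $\mathcal S$ contained in $J$.

So putting a block into $\mathcal S$ splits it in two, and putting a cell into $\mathcal S$ discards it. Unions and intersections of cut sets of $K$ are again cut sets of $K$.

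Define the *gain* of a cell $J$ by $g(J)=-w(J)$. For a block $J$ with children $J'$ and $J''$, define $g(J)=w(J')+w(J'')-w(J)$. Then
$$\sum_{J\text{ a piece of }\mathcal S}w(J)=w(K)+\sum_{J\in\mathcal S}g(J).$$
Since $w=(P+Q+|\Delta|)/2$, the gain of a block with children is
$$
\begin{aligned}
g(J)&=\tfrac12\big(|\Delta(J')|+|\Delta(J'')|-|\Delta(J)|\big)\\
&=\max\big\{0,\ \min\{\Delta(J'),-\Delta(J'')\},\ \min\{-\Delta(J'),\Delta(J'')\}\big\}.
\end{aligned}\tag{2}
$$

Each block $J$ grants an *allowance* that depends on how many members of $\mathcal S$ it contains. For $0\le j\le n_J$, let
$$\psi_J(j)=5\sum_{i=1}^{n_J}\frac{\min\{i,j\}}i,\qquad \delta_J(j)=5\sum_{j<i\le n_J}\frac1i .$$
For $j<n_J$ we have $\delta_J(j)=\psi_J(j+1)-\psi_J(j)$, so $\psi_J$ is non-decreasing and concave. With $L=5\sum_{i=1}^{2m-1}1/i$, we also have
$$\psi_J(j)=j\,\big(\delta_J(j)+5\big),\qquad \psi_J(j)\le jL,\qquad \psi_J(j)\le10|J| .\tag{3}$$

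**Note:** The first identity in (3) is the inflation. The average allowance exceeds the marginal allowance by 5, which is more than twice the error in any gain.

**Definition 4.** The *potential* of a block $K$ is
$$\Phi_K=\max_{\mathcal S}\Big[\sum_{J\text{ a piece of }\mathcal S}w(J)\ -\ \sum_{J\subseteq K}\psi_J(|\mathcal S_J|)\Big],$$
where the maximum is over all cut sets of $K$.

The potential is non-decreasing in every lag. By (F2),
$$\Phi_K\le\hat\Phi_K\le\Phi_K+2|K|. \tag{4}$$
Suppose $B$ has children $K$ and $K'$. Joining maximizers for $K$ and $K'$ and adding $B$ gives a cut set of $B$. So by (3),
$$\Phi_K+\Phi_{K'}\le\Phi_B+10|B|. \tag{5}$$

### 3.3 The Trick

The algorithm cannot compute $\Phi_K$. It works with the following observable substitute.

**Definition 5.** For a cut set $\mathcal R$ of a block $I$, let
$$\hat F_I(\mathcal R)=\sum_{J\in\mathcal R}\hat g(J)-\sum_{J\subsetneq I}\psi_J(|\mathcal R_J|).$$
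Let $\sigma(I)$ be the maximum of $\hat F_I(\mathcal R)/|\mathcal R|$ over non-empty cut sets, and fix a maximizer $\mathcal R(I)$.

The allowance of $I$ itself is deliberately omitted from $\hat F_I$. Every cut set $\mathcal R'\subseteq\mathcal R(I)$ of $I$, including the empty one, has $\hat F_I(\mathcal R')\le\sigma(I)|\mathcal R'|$. Hence
$$\hat F_I(\mathcal R(I))-\hat F_I(\mathcal R')\ge\sigma(I)\,|\mathcal R(I)\setminus\mathcal R'| .\tag{6}$$
Also, a concave function of cardinality is submodular. So any function $F$ that is a sum of gains minus a sum of allowances satisfies
$$F(\mathcal S\cup\mathcal R)-F(\mathcal S)\ge F(\mathcal R)-F(\mathcal S\cap\mathcal R).\tag{7}$$

**Lemma 1 (Trick Lemma).** *Compute $\sigma$ and $\mathcal R$ from the observed lags. Take any assignment of lags whose gains satisfy $|g(J)-\hat g(J)|\le2$ for all $J$. Let $\mathcal S$ attain $\Phi_K$ for that assignment.*

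*(a) If $I\in\mathcal S$, then $\sigma(I)\ge3$ and $\mathcal R(I)\subseteq\mathcal S$.*

*(b) If $\sigma(I)\ge3$ and $K\in\mathcal R(I)\setminus\{I\}$, then $\mathcal R(I)_K\subseteq\mathcal S$.*

*(c) If $\sigma(K)>L+2$, then $K\in\mathcal S$.*

**Proof.** (a) Let $j=|\mathcal S_I|\ge1$, and let
$$\theta=\sum_{I\subseteq J\subseteq K}\delta_J(|\mathcal S_J|)\ \ge 0 .$$
We compare $\mathcal S$ with two other cut sets of $K$.

First delete all of $\mathcal S_I$. The gains, net of the allowances strictly inside $I$, fall by at most $\hat F_I(\mathcal S_I)+2j\le(\sigma(I)+2)j$. By concavity, each block $J\supsetneq I$ saves at least $j\,\delta_J(|\mathcal S_J|)$ in allowance. By (3), $I$ itself saves $j(\delta_I(j)+5)$. Since $\mathcal S$ is a maximizer, $(\sigma(I)+2)j\ge(\theta+5)j$. Thus
$$\sigma(I)\ge\theta+3\ge 3 .$$

Next, suppose that $r=|\mathcal R(I)\setminus\mathcal S|$ is positive, and add these $r$ blocks to $\mathcal S$. By (6) and (7), the gains, net of the allowances strictly inside $I$, rise by at least $(\sigma(I)-2)r\ge(\theta+1)r$. By concavity, the remaining allowances rise by at most $\theta r$. This contradicts the maximality of $\mathcal S$.

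(b) Write $\mathcal R=\mathcal R(I)$, and suppose that $r=|\mathcal R_K\setminus\mathcal S|$ is positive. For a cut set $\mathcal T$ of $K$, let
$$\hat E(\mathcal T)=\sum_{J\in\mathcal T}\hat g(J)-\sum_{J\subseteq K}\psi_J(|\mathcal T_J|).$$
Removing the $r$ blocks from $\mathcal R$ leaves a cut set $\mathcal R'$ of $I$. The allowances of the blocks strictly between $K$ and $I$ are non-decreasing, so (6) gives
$$\hat E(\mathcal R_K)-\hat E(\mathcal R_K\cap\mathcal S)\ \ge\ \hat F_I(\mathcal R)-\hat F_I(\mathcal R')\ \ge\ 3r .$$
By (7), adding the $r$ blocks to $\mathcal S$ raises $\hat E$ by at least $3r$. It therefore raises the expression defining $\Phi_K$ by at least $3r-2r>0$, a contradiction.

(c) If $K\notin\mathcal S$, then $\mathcal S$ is empty. By (3), the cut set $\mathcal R(K)$ does better by at least $(\sigma(K)-2-L)\,|\mathcal R(K)|>0$. $\square$

### 3.4 The Charging Rule

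At each integer time, the algorithm charges one edge after another for as long as
$$|\hat\Delta(I_0)|\ge3\qquad\text{or}\qquad\sigma(I_0)>L+2. \tag{8}$$
All observed quantities are recomputed after each charge. If $\hat\Delta(I_0)\le0$, it charges a $p$-edge, selected as follows. Start with $k=0$.

1. If $\sigma(I_k)<3$, walk down from $I_k$ to a cell. At each step, move to the child $K$ with the smaller value of $\hat\Phi_K/|K|$. Charge the $p$-edge of that cell and finish.
2. Otherwise, choose $J_k\in\mathcal R(I_k)$ with no child in $\mathcal R(I_k)$. If $J_k$ is a cell, charge its $p$-edge and finish.
3. Otherwise, let $I_{k+1}$ be the child of $J_k$ with $\hat\Delta(I_{k+1})\le-3$. Increase $k$ and return to step 1.

If $\hat\Delta(I_0)>0$, the algorithm does the same with $p$ and $q$ exchanged, which reverses the sign of $\Delta$.

The child in step 3 exists. Indeed, (6) applied to $\mathcal R(I_k)\setminus\{J_k\}$ gives $\hat g(J_k)\ge3$. By (2), one child of $J_k$ then has $\hat\Delta\ge3$ and the other has $\hat\Delta\le-3$.

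**Lemma 2 (Main Lemma).** *At all times, every block $K$ satisfies*
$$\Phi_K\le13\,d(K)\,|K| .$$
*In particular, the true lags in a cell of depth $d$ never exceed $13d$, and only finitely many charges are made at each integer time.*

**Proof.** By (F1), the potentials start at zero and do not increase between charges. So consider a single charge, say of a $p$-edge, and assume that the inequalities hold just before it. Only the blocks $K$ containing the charged cell are affected. There are two cases.

*Case 1: $K$ is entered during the walk in step 1.* Let $B$ be its parent and $K'$ its sibling. Before the charge, the choice of $K$ together with (4) and (5) gives
$$\frac{\Phi_K}{|K|}\le\frac{\hat\Phi_K+\hat\Phi_{K'}}{|B|}\le\frac{\Phi_B+12|B|}{|B|}\le13\,d(B)+12 .$$
The charge adds at most $1\le|K|$ to $\Phi_K$, so the inequality survives.

*Case 2: $K$ is one of the $I_k$, or $J_k\subseteq K\subsetneq I_k$ for some $k$.* We show that $\Phi_K$ does not increase.

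Compare the true lags *after* the charge with the observed lags *before* it. By (F2), they differ by at most 2 on each edge. By (F3), the corresponding values of $\Delta$ differ by at most 2 on each block. By (2) and the definition of the gain of a cell, all gains differ by at most 2. So Lemma 1 applies to any cut set $\mathcal S$ that attains $\Phi_K$ after the charge.

Follow the chain of blocks from $K$ down to the charged cell.

- If $J_k\subseteq K\subsetneq I_k$, then $K\in\mathcal R(I_k)$. By part (b), all the blocks from $K$ down to $J_k$ lie in $\mathcal S$.
- If some $I_k$ on the chain lies in $\mathcal S$, then by part (a) we have $\sigma(I_k)\ge3$. So $J_k$ was defined, and all the blocks from $I_k$ down to $J_k$ lie in $\mathcal S$.

It follows that either the charged cell belongs to $\mathcal S$, or the piece containing it is one of the $I_k$. In the first event, the charged edge plays no part in the value of $\mathcal S$.

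In the second event, $\hat\Delta(I_k)\le-3$ before the charge. For $k\ge1$, this is how $I_k$ was chosen. For $k=0$, we have $K=I_0\notin\mathcal S$, so part (c) gives $\sigma(I_0)\le L+2$, and the claim follows from (8). Therefore $\Delta(I_k)<0$ after the charge, and $w(I_k)=Q(I_k)$. Charging a $p$-edge did not change $Q(I_k)$.

In either event, $\mathcal S$ was worth at least as much before the charge as after it. So $\Phi_K$ did not increase.

Finally, if $K$ is a cell then $\Phi_K\ge w(K)$, which bounds its true lags. Each charge raises one true lag by 1, so the charging must stop. $\square$

**Lemma 3 (Alternating Sums).** *Suppose the charging at some integer time has stopped. Let $i$ be a cell of depth $d$. Take the alternating sum of the observed lags, from the first edge of the path through either edge of cell $i$. Its absolute value is at most $4(L+2)(d+1)^2$.*

**Proof.** Put $\Theta=(L+2)(d+1)^2$. Let $\mathcal R$ consist of the $d$ proper ancestors of $i$, and let $\mathcal R^+=\mathcal R\cup\{i\}$. Since (8) fails, $\sigma(I_0)\le L+2$. For either cut set, at most $d$ blocks other than $I_0$ grant an allowance, and by (3) each grants at most $dL$. So the observed gains of either cut set sum to at most
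$$(L+2)(d+1)+d^2L\le\Theta .$$
The gains in $\mathcal R$ are non-negative, so the bound for $\mathcal R^+$ gives $\hat w(i)\ge-\Theta$. By (2), the bound for $\mathcal R$ gives
$$\sum_{J\text{ a piece of }\mathcal R}|\hat\Delta(J)|=|\hat\Delta(I_0)|+2\sum_{J\in\mathcal R}\hat g(J)\le3+2\Theta .$$

Cell $i$ is a piece of $\mathcal R$, and the cells before it form a union of pieces. This settles the sum ending at the $q$-edge.

The observed lag of the $p$-edge is at least $\hat w(i)-|\hat\Delta(i)|\ge-\Theta-|\hat\Delta(i)|$. By Lemma 2 and (F2), it is at most $13d+2\le\Theta$. So the sum ending at the $p$-edge has absolute value at most $3+3\Theta\le4\Theta$. $\square$

**Note:** Both $\hat\Phi_K$ and $\sigma(I)$ can be computed by dynamic programming over pairs $(J,|\mathcal S_J|)$. Each charge therefore takes polynomial time.

## 4. Buffer Size on Trees

We now convert the counters into a target amount of work for each machine, and the targets into a schedule.

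**Definition 6.** *Targets with error $R$* are real numbers $W_v(t)$, computed online at integer times $t\ge0$, such that:

- $|W_v(t)-A_v(t)|\le R$ for every machine $v$;
- for every edge $uv$, the sequence $t-W_u(t)-W_v(t)$ is non-negative and non-decreasing.

A target may decrease, or may increase faster than a machine can run. Lemma 5 will remove both defects.

**Lemma 4.** *If $G$ is a tree and $\mathrm{OPT}\le1$, there are targets with error $O(\log^3n)$.*

**Proof.** Root $G$ at any machine, and let $s(v)$ be the number of machines in the subtree of $v$. For each machine other than the root and the leaves, call the edge to one largest child *heavy*. Every edge that is not heavy starts a path, which continues down along heavy edges. These paths partition the edges of $G$.

On such a path $v_0,\dots,v_\ell$, give the edge $v_{i-1}v_i$ the weight $s(v_i)-s(v_{i+1})$, where $s(v_{\ell+1})=0$. The total weight of the path is $s(v_1)$. If $\ell$ is odd, append a fictitious machine that never receives load, joined by an edge of weight zero. The weight of a cell is the sum of the weights of its edges.

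We use the following theorem of Gilbert and Moore [5]. Given positive weights $\omega_1,\dots,\omega_m$ with sum $\omega$, there is a binary tree with these leaves in order, each internal node having two children, in which leaf $i$ has depth at most $\log(\omega/\omega_i)+2$. Take this as the tree of blocks, and run the charging rule separately on each path. On every path, $L\le L_n:=5(1+\ln n)$.

After the charging at time $t$, set $W_v(t)=A_v(t)$ at the root. For a child $v$ of $u$, set
$$W_v(t)=t-W_u(t)-Z_{uv}. \tag{9}$$
The second condition of Definition 6 holds because the counters are non-negative and non-decreasing.

For the first condition, observe that $(W_u-A_u)+(W_v-A_v)$ is minus the observed lag of $uv$. So $|W_v-A_v|$ is the absolute value of the alternating sum of the observed lags from the root to $v$.

The route from the root to $v$ consists of initial segments of some $r$ of our paths. Let $\omega^{(j)}$ be the total weight of the $j$th path. Let $\mu_j$ and $d_j$ be the weight and depth of the last cell used on it. By construction, $\omega^{(j+1)}\le\mu_j$ and $\omega^{(j+1)}\le\omega^{(j)}/2$. Hence $r\le\log n+1$, and
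$$\sum_{j=1}^r(d_j+1)\le\sum_{j=1}^r\Big(\log\frac{\omega^{(j)}}{\mu_j}+3\Big)\le4\log n+3 .$$
By Lemma 3,
$$|W_v-A_v|\le4(L_n+2)\sum_j(d_j+1)^2\le4(L_n+2)(4\log n+3)^2 . \qquad\square$$

**Lemma 5.** *Suppose $G$ is bipartite and $\mathrm{OPT}\le1$. Given targets with error $R$, there is an online schedule of cost at most $2R+8$ that uses no time sharing.*

**Proof.** We *offer* running time to each machine, which uses the offer whenever it has load. Let $\tilde Y_v(t)$ be the total time offered to $v$ by time $t$, and let $D_v(t)=W_v(t)-\tilde Y_v(t)$. During $(t,t+1]$, offer $v$ the amount $c(D_v(t))$, where $c(z)=\min\{1,\max\{0,z\}\}$.

We claim that $D_u(t)+D_v(t)\le1$ for every edge $uv$. This holds at $t=0$. The function $\gamma(z)=z-c(z)$ is non-decreasing and satisfies $\gamma(1-z)=-\gamma(z)$. So the claim at time $t$ implies
$$\gamma(D_u(t))+\gamma(D_v(t))\le0 .$$
The sum $W_u+W_v$ grows by at most 1 in the next step, which proves the claim at time $t+1$.

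Since $c$ is non-decreasing and $c(1-z)=1-c(z)$, the offers to adjacent machines sum to at most 1. Color the machines white and black, with adjacent machines colored differently. Place each white offer at the start of the step and each black offer at the end. No two conflicting machines then run together.

Now fix $v$, and let $\Gamma=Y_v^*-\tilde Y_v$. At integer times, $|D_v-\Gamma|\le R+1$.

- If $\Gamma(t)\ge R+2$, the offer is 1, so $\Gamma(t+1)\le\Gamma(t)$.
- If $\Gamma(t)\le-R-1$, the offer is 0, so $\Gamma(t+1)\ge\Gamma(t)$.

Moreover, $\Gamma(0)=0$, and $\Gamma$ changes by at most 1 within a step. Hence $-R-3\le\Gamma\le R+4$ at all real times.

Consider a time $t$ at which $v$ has load, and let $s\le t$ be the start of its current busy period. The machine has used every offer since $s$. The load arriving during $[s,t]$ is at most $1+Y_v^*(t)-Y^*_v(s)$, because the offline load stays in $[0,1]$. Therefore
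$$x_v(t)\le1+\Gamma(t)-\Gamma(s)\le2R+8. \qquad\square$$

**Proof of Theorem 2 for trees.** Suppose first that we are told a number $B\ge\mathrm{OPT}$. Measuring time and load in units of $B$, Lemmas 4 and 5 give cost at most $\rho B$, where $\rho=O(\log^3n)$.

In general we use doubling. After each arrival, let $B$ be the least integer power of 2 that is at least the optimum of the input so far. Whenever $B$ changes, start a new *phase*. The new phase runs a fresh copy of the algorithm on the current task and later ones, leaving older load where it is.

Deleting tasks cannot increase the optimum, so the tasks of a phase have optimum at most that phase's value of $B$. Each phase therefore contributes at most $\rho B$ to any buffer. The values of $B$ are distinct powers of 2, all less than $2\,\mathrm{OPT}$, so they sum to less than $4\,\mathrm{OPT}$. The cost is at most $4\rho\cdot\mathrm{OPT}$. $\square$

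## 5. Rings

A ring of $n$ machines contains an induced path of $n-1$ machines, so Theorem 1 applies to it. For the upper bound, the only new point is that the targets must agree after a full trip around the ring.

**Proof of Theorem 2 for even rings.** Assume $\mathrm{OPT}\le1$, and label the ring $v_0,\dots,v_{2m}$, with $v_{2m}=v_0$. Facts (F1)–(F3) still hold. So we may run the charging rule with a balanced tree of blocks, and Lemma 3 bounds the alternating sums by $O(\log^3n)$.

The arrival terms cancel around the ring. Thus $\hat\Delta(I_0)$ equals the number $n_p$ of $p$-charges made so far, minus the number $n_q$ of $q$-charges. When the charging stops, (8) fails, so $|n_p-n_q|\le2$.

Let the counters $Z'_e$ record only the first $\min\{n_p,n_q\}$ charges of each type. They are non-decreasing, their alternating sum around the ring is zero, and they omit at most two charges in all.

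Set $W_{v_0}=A_{v_0}$, and apply (9) around the ring with $Z'$ in place of $Z$. We return to $v_0$ with the value we started from. This gives targets with error $O(\log^3n)$. Lemma 5 and the doubling argument now apply unchanged. $\square$

## 6. Future Work

The most immediate problem is the power of the logarithm. In Lemma 3, one factor of $\log n$ comes from the harmonic allowances, one from nesting them, and one from the number of splits needed to isolate a cell. We suspect that the lower bound is closer to the truth.

Odd rings are not covered by Theorem 2. Their schedules obey one constraint beyond the edge constraints: at every moment, at least one edge is idle.

Finally, is the ratio polylogarithmic on every bipartite graph, or even on grids? Lemma 5 already works in that generality. What is missing is a replacement for the fixed hierarchy of blocks when the graph has many cycles.
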